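# A sharp, energy-free maximum principle for contact Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merry and Uljarević proved that Floer cylinders of a Hamiltonian $rh_t(x)$ on a convex end stay in a compact set, provided that their energy is bounded and the time-one map of $h$ has no fixed points. We remove both hypotheses. For every contact Hamiltonian $h$ and every almost complex structure of SFT type, every solution on a compact subset $\Omega$ of the cylinder satisfies
$$\max_\Omega r\le e^{\operatorname{osc}(Rh)/4}\max_{\partial\Omega}r,$$
where $R$ is the Reeb field. The constant is optimal. We prove an estimate of the same form on all punctured Riemann surfaces, together with a no-escape lemma. We also obtain energy-free bounds for non-radial, time-dependent Hamiltonians of polynomial growth, such as $r^ph_t(x)$ with $h>0$.

## 1. Introduction

### 1.1 Setting

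Let $(\Sigma,\alpha)$ be a closed contact manifold with Reeb field $R$. On $S\Sigma=\Sigma\times(0,\infty)$ put $\lambda=r\alpha$, $\omega=d\lambda$ and $Y=r\partial_r$. Hamiltonian vector fields are defined by $\omega(\cdot,X_H)=dH$. An almost complex structure $J$ is compatible if $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$ is a metric.

We call $J$ *conical* if it is compatible and invariant under the flow of $Y$. A conical $J$ is *of contact type* if
$$\lambda\circ J=dQ\qquad\text{for some } Q=rq(x),\ q>0.$$
We call $Q$ its *potential*. Then $\nabla Q=Y$, $|Y|^2=Q$ and $JY=X_Q$. These are the twisted SFT-type structures of [MU], and $Q=r$ gives the usual SFT type. Our signs differ from those of [MU] by $(s,J)\mapsto(-s,-J)$.

On $\mathbb R\times S^1$, with $S^1=\mathbb R/\mathbb Z$, the Floer equation is
$$\partial_su+J_{s,t}(u)\big(\partial_tu-X_{H_{s,t}}(u)\big)=0.\tag{1}$$

More generally, let $(\bar S,j)$ be a compact connected Riemann surface, possibly with boundary, and let $S$ be the complement of a nonempty finite set of punctures. A *Floer datum* consists of compatible structures $J_z$, $z\in S$, and a one-form $K$ on $S$ with values in Hamiltonians. The Floer equation is
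$$Du\circ j=J_z\circ Du,\qquad Du:=du-X_K.\tag{2}$$
Write $K=F\,ds+H\,dt$ in a holomorphic coordinate $s+it$. The datum is *monotone* if
$$\partial_sH-\partial_tF+\omega(X_F,X_H)\le0.$$
For (1) this means $\partial_sH\le0$.

If $S$ has boundary, we require solutions to satisfy
$$\big(u^*\lambda-K(u)\big)(\tau)\le0\quad\text{for positively oriented }\tau\in T\partial S.\tag{3}$$
This holds for boundary conditions on Lagrangians $L$ with $\lambda|_L=0$ and $K(\tau)|_L\ge0$.

A *solution on* a nonempty compact set $\Omega\subset S$ is a smooth solution defined on a neighbourhood of $\Omega$. We write $\partial\Omega$ for the topological frontier of $\Omega$ in $S$. It is nonempty, because $S$ is connected and not compact.

A contact Hamiltonian $h_t$ is *admissible* if $rh_t$ has no 1-periodic orbit in $S\Sigma$. Equivalently, its time-one map has no discriminant point.

### 1.2 Previous results

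**Bounds that do not involve the energy.** The classical maximum principle [V] and the no-escape lemma of Abouzaid and Seidel [AS, Lemma 7.2] treat radial Hamiltonians. Ritter [R, Appendix C] and Uljarević [U] extended the maximum principle to $rh_t$ with $Rh_t=0$. Fauck [F] allowed the contact form to vary along a continuation cylinder. Gürel [Gü] treated certain hyperbolic quadratic forms on $\mathbb R^{2n}$.

**Bounds for general $h$.** The main theorem of [MU] (Theorems 1.1 and 3.10 there) concerns monotone homotopies $rh_{s,t}$ and contact-type $J_{s,t}$. It assumes that the asymptotic time-one maps have no fixed points. It shows that solutions of energy at most $E$ lie in a compact set that depends on $E$.

Broćić and Cant [BC] extended this, for admissible $h$, to all tame $Y$-invariant $J$. Lagrangian boundary conditions and pairs of pants are treated in [BCS], [DUZ] and [C]. Groman [G] developed a general theory of dissipative Floer data. All these estimates use an energy bound and a nondegeneracy condition at infinity.

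**Faster growth.** On cotangent bundles, Abbondandolo and Schwarz [AbS] obtained action-dependent bounds for non-radial Hamiltonians of quadratic growth, with $J$ close to the Levi-Civita structure.

### 1.3 New results

Theorems A, B and C assume neither an energy bound nor admissibility.

**Theorem A.** *Let $H_{s,t}=rh_{s,t}$ with $\partial_sh\le0$. Let $J_{s,t}$ be of contact type, with potential $Q_t$ independent of $s$. Suppose that*
$$g:=\partial_t\log Q+d\log Q\,(X_H)$$
*takes its values in an interval of length $\gamma$ containing $0$. Then every solution of (1) on a compact set $\Omega$ satisfies*
$$\max_\Omega Q(u)\le e^{\gamma/4}\max_{\partial\Omega}Q(u).$$

For $Q=r$ we have $g=-Rh$, so we may take $\gamma=\operatorname{osc}(Rh)=\sup Rh-\inf Rh$. The case $\gamma=0$ is the principle of Ritter and Uljarević.

**Theorem B.** *Let $(K,J)$ be a monotone Floer datum on $S$ with $YK=K$ and every $J_z$ of contact type. Assume that each puncture has a cylindrical or strip-like end on which $K=H_t\,dt$ and $J=J_t$. Then there is a constant $C$ with the following properties.*

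1. *Every solution on a compact set $\Omega\subset S$ satisfies*
$$\max_\Omega r(u)\le C\max_{\partial\Omega}r(u).$$
2. *(No escape.) Let $(X,d\lambda)$ be an exact symplectic manifold containing $(\Sigma\times(0,r_1),r\alpha)$ as an open subset. Assume that $r$, extended by the constant $r_1$, is continuous on $X$. Take any monotone datum on $X$ that equals $(K,J)$ on this subset. Then the inequality in part 1 holds for every solution in $X$ with $C\max_{\partial\Omega}r(u)<r_1$.*

The next theorem goes beyond linear growth.

**Theorem C.** *Let $(H_{s,t},J_{s,t})$ equal $(H^\pm_t,J^\pm_t)$ for $\pm s\ge1$, with every $J_{s,t}$ of contact type. Assume the following on $\{r\ge1\}$, for some constants $C$ and $\ell$.*

- **(C1)** $\partial_sH\le0$.
- **(C2)** $|H|+|dH|\le Cr^\ell$.
- **(C3)** *There is a smooth family of functions $P_{s,t}$ with $C^{-1}r\le P\le Cr$ and*
$$|dP|^2+|\partial_sP|+|\partial_tP+dP(X_H)|\le Cr.$$
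- **(C4)** *For each sign, either $YH^\pm-H^\pm\equiv0$, or $|YH^\pm-H^\pm|\to\infty$ uniformly as $r\to\infty$.*

*Then for every $r_0$ there is an $r_1$ such that every solution of (1) on any compact set $\Omega$ with $r(u)\le r_0$ on $\partial\Omega$ has $r(u)\le r_1$ on $\Omega$.*

Conditions (C2)–(C4) hold in the following cases. No relation between $H$ and $J$ is required.

- $H=r^ph_{s,t}(x)$ with $p>0$ and $h>0$. Take $P=H^{1/p}$.
- $H=f_s(P)+rh_{s,t}(x)$, where $P/r$ is a positive function of $(s,t,x)$ and $h$ is arbitrary. Here $f_s$ and $f_s'$ have polynomial growth, and at each end $yf'(y)-f(y)$ either vanishes or tends to $\pm\infty$. This includes homotopies between linear and quadratic Hamiltonians.

For the global consequence, let $M$ be any symplectic manifold with a compact subset $M_1$ whose complement is $\Sigma\times(1,\infty)$. Put $M_c=M\setminus\{r>c\}$.

**Corollary D.** *Let $\partial S=\emptyset$, and take a Floer datum on $M$ that agrees outside $M_1$ with a datum as in Theorem B.*

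1. *If a solution maps a neighbourhood of the punctures into $M_{r_0}$, with $r_0\ge1$, then its image lies in $M_{Cr_0}$. The constant $C$ depends neither on $M_1$ nor on the datum inside $M_1$.*
2. *If the asymptotic contact Hamiltonians are admissible, then a single compact set contains all solutions of finite energy.*

Adding constants to the Hamiltonians does not change the equation. Part 2 therefore contains [MU, Theorem 3.10], with a bound independent of $E$. This matters when $M$ is not exact, since the asymptotic orbits then need not bound the energy. Part 1 also covers non-admissible $h$, such as those that generate loops or vanish on an open set.

Like [MU], we assume that $J$ is of contact type. The last theorem shows that this assumption cannot be replaced by "conical", and that the constant in Theorem A is optimal. For a conical $J$, define a one-form $\beta_J$ on $\Sigma$ by
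$$\langle Y,\cdot\rangle/|Y|^2=d\log r+\beta_J.$$
If $J$ is of contact type, then $\beta_J=d\log q$.

**Theorem E.**

1. *For every $(\Sigma,\alpha)$, every $J$ with potential $r$ and every $\gamma>0$, the constant $e^{\gamma/4}$ in Theorem A cannot be lowered.*
2. *Let $\dim\Sigma\ge3$. Every one-form on $\Sigma$ equals $\beta_J$ for some conical $J$. If $d\beta_J\not\equiv0$, then there are a smooth autonomous $H=rh$ and solutions $u_n$ of (1) on $[0,L_n]\times S^1$ such that $r(u_n)\le1$ on the boundary, the energy of $u_n$ tends to $0$, and $\max r(u_n)\to\infty$.*

**Method.** The function $\rho=Q(u)$ satisfies
$$\operatorname{div}(\nabla\rho-\rho k)\ge0,$$
where $k$ depends on $u$ but is bounded independently of $u$. On the cylinder this computation is in the proof of [MU, Proposition 3.12]. There the derivative of $k$ is estimated by the energy. We never differentiate $k$. Instead we compare $\rho$ with a positive solution $m$ of the corresponding equation, and use a conservation law to bound $\max m/\min m$.

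Comparison with a positive solution is a classical device, and our use of Stokes' theorem follows [AS]. The sharp constant comes from a two-point maximum principle, a technique surveyed in [A]. The last step in the proof of Theorem C, from $W^{1,2}$ to $L^\infty$, follows a pattern used in [AbS].

**Analytic input.** Besides standard elliptic regularity, we use two results for concentric planar discs $D_\delta$.

**(H)** [GT, Theorem 8.20.] Suppose $m\ge0$ is a $W^{1,2}$ weak solution of $\operatorname{div}(\nabla m-mk)=0$ on $D_{4\delta}$, with $k$ measurable and $|k|\le\Gamma$. Then
$$\sup_{D_\delta}m\le C(\Gamma,\delta)\inf_{D_\delta}m.$$
The same holds on half-discs with the natural (no-flux) condition on the diameter. To see this, reflect $m$ and the vector field $k$ across the diameter.

**(L)** [GT, Theorem 8.17.] Suppose $w\ge0$ satisfies $\Delta w\ge\operatorname{div}f-C_0$ on $D_{2\delta}$, with $C_0\ge0$ constant. Then
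$$\sup_{D_\delta}w\le C(\delta)\big(\|w\|_{L^2(D_{2\delta})}+\|f\|_{L^4(D_{2\delta})}+C_0\big).$$

## 2. The action one-form

For a solution $u$ of (2), put $\theta=u^*\lambda-K(u)$. In a holomorphic coordinate, put $e=|u_s-X_F|^2$. By (2),
$$e=\omega(u_s-X_F,u_t-X_H)=\omega(u_s,u_t)-dH(u_s)+dF(u_t)+\omega(X_F,X_H).$$
Hence, wherever the datum is monotone,
$$d\theta=\big(e-\partial_sH+\partial_tF-\omega(X_F,X_H)\big)\,ds\wedge dt\ \ge\ e\,ds\wedge dt.\tag{4}$$
This holds in any exact symplectic manifold.

Now let $J_z$ have potential $Q_z=rq_z$, and put $\rho(z)=Q_z(u(z))$. For one-forms on $S$ write $*\sigma=-\sigma\circ j$, so that $*ds=dt$ and $*dt=-ds$. Define
$$\kappa=\frac{d_SQ+dQ(X_K)}{Q},$$
where $d_S$ differentiates in $z$. Then
$$(\lambda\circ Du)\circ j=\lambda\circ J\circ Du=dQ\circ Du=d\rho-\rho\,\kappa(u).$$
Since $\lambda(X_K)=\omega(Y,X_K)=YK$, we obtain
$$\theta=*\big(d\rho-\rho\,\kappa(u)\big)+(YK-K)(u).\tag{5}$$
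If $YK=K$, then the last term vanishes and $\kappa$ does not depend on $r$.

## 3. Comparison with an invariant density

**Lemma 1.** *Let $k$ be a smooth one-form on $\bar S$. There is a smooth function $m>0$ on $\bar S$ such that $\eta=*(dm-mk)$ is closed and vanishes on $T\partial\bar S$.*

*Proof.* Choose a conformal metric on $\bar S$. On $W^{1,2}(\bar S)$ put
$$\mathcal B(v,\phi)=\int_{\bar S}\langle dv-vk,d\phi\rangle.$$
The map $v\mapsto\mathcal B(v,\cdot)$ is a compact perturbation of the Riesz isomorphism, so it is Fredholm of index zero. It is not onto, because $\mathcal B(v,1)=0$ for all $v$. Hence some $v\ne0$ satisfies $\mathcal B(v,\cdot)=0$. After changing its sign if necessary, $m:=v^+$ is not identically zero.

Let $\phi\ge0$ be smooth, and put $\zeta_\varepsilon=\min(v^+/\varepsilon,1)$. Then
$$0=\mathcal B(v,\phi\zeta_\varepsilon)=\int\zeta_\varepsilon\langle dv-vk,d\phi\rangle+\frac1\varepsilon\int_{\{0<v<\varepsilon\}}\phi\,\big(|dv|^2-v\langle k,dv\rangle\big).$$
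The last term is at least $-\frac\varepsilon4\int\phi|k|^2$. Letting $\varepsilon\to0$ gives $\mathcal B(m,\phi)\le0$. The same inequality for $\max\phi-\phi$ gives $\mathcal B(m,\phi)\ge0$. Thus $\mathcal B(m,\cdot)=0$.

So $m$ is a weak solution of $\Delta m=\operatorname{div}(mk)$ with boundary condition $\partial_\nu m=mk(\nu)$. By regularity for the Neumann problem, $m$ is smooth. The equation and the boundary condition are the two assertions about $\eta$. By (H), the zero set of $m$ is open. It is also closed and is not all of $\bar S$, so it is empty. ∎

Assume now that the datum is monotone, that $YK=K$ and that $J$ is of contact type. Let $u$ be a solution on $\Omega$. Choose a smooth function $0\le\chi\le1$ that equals $1$ on $\Omega$ and has compact support in the domain of $u$. The form
$$k=\chi\,\kappa(u)$$
extends by zero to a smooth one-form on $\bar S$, across the punctures. Let $m$ and $\eta$ be given by Lemma 1.

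**Lemma 2.** *We have $\max_\Omega\rho/m=\max_{\partial\Omega}\rho/m$. In particular,*
$$\max_\Omega\rho\le\frac{\max m}{\min m}\,\max_{\partial\Omega}\rho.$$

*Proof.* Suppose the two maxima differ. Choose $c$ strictly between them that is a regular value of $\rho/m$ and of its restriction to $\partial S$. Then
$$U=\{z\in\Omega:\rho\ge cm\}$$
is a nonempty compact surface with corners, disjoint from $\partial\Omega$. Its boundary consists of $U\cap\partial S$ and the curve $Z=\{z\in\Omega:\rho=cm\}$. The curve $Z$ is nonempty, since otherwise $U$ would be open and closed in $S$.

By (5), on $U$ we have
$$\theta-c\eta=*\big(d(\rho-cm)-(\rho-cm)k\big).$$
The integral of this form over $Z$ is the integral of the outward normal derivative of $\rho-cm$, which is strictly negative. Its integral over $U\cap\partial S$ is nonpositive, by (3) and Lemma 1. Since $d\eta=0$, inequality (4) and Stokes' theorem give
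$$0\le\int_Ud\theta=\int_{\partial U}(\theta-c\eta)<0,$$
a contradiction. ∎

The density $m$ depends on $u$. It remains to bound $\max m/\min m$ independently of $u$.

## 4. Proofs of Theorems A and B and Corollary D

### Proof of Theorem A

Here $\bar S$ is the sphere and $k=\tilde g\,dt$, where $\tilde g=\chi\,g(u)$. Since the given interval contains $0$, the function $\tilde g$ also takes its values in it. We have $\eta=m_s\,dt-(m_t-\tilde gm)\,ds$, and so
$$m_{ss}+(m_t-\tilde gm)_t=0.\tag{6}$$

The form $\eta$ is closed on the whole sphere. Therefore
$$\frac d{ds}\int_{S^1}m\,dt=\int_{\{s\}\times S^1}\eta=0.$$
Normalise $m$ so that $\int_{S^1}m\,dt\equiv1$. Since $m$ is continuous at the two punctures, $m(s,\cdot)\to1$ uniformly as $s\to\pm\infty$.

Fix $\gamma'>\gamma$ and put
$$\psi(y)=\frac{1-e^{-\gamma'y/4}}{1-e^{-\gamma'/4}}.$$
Then $\psi(0)=0$, $\psi(1)=1$ and $4\psi''=-\gamma'\psi'$. By concavity, $\psi(y)\ge y$ on $[0,1]$. For $0\le t_2-t_1\le1$ define
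$$W(s,t_1,t_2)=\int_{t_1}^{t_2}m(s,t)\,dt-\psi(t_2-t_1).$$

We claim that $W\le0$. The function $W$ is unchanged when $1$ is added to both $t_1$ and $t_2$. It vanishes when $t_2-t_1\in\{0,1\}$, and $\limsup_{|s|\to\infty}W\le0$ uniformly. So if the claim fails, $W$ has a positive interior maximum.

At that point the first derivatives vanish, which gives
$$m(s,t_1)=m(s,t_2)=\psi'(t_2-t_1).$$
Also, using (6) for the first formula,
$$W_{ss}=-\big[m_t-\tilde gm\big]_{t_1}^{t_2},\qquad(\partial_{t_2}-\partial_{t_1})^2W=\big[m_t\big]_{t_1}^{t_2}-4\psi''.$$
Both quantities are nonpositive at a maximum. But their sum is
$$\big(\tilde g(s,t_2)-\tilde g(s,t_1)+\gamma'\big)\psi'\ \ge\ (\gamma'-\gamma)\psi'>0.$$
This proves the claim.

Thus the integral of $m(s,\cdot)$ over any arc of length $y$ is at most $\psi(y)$. Applying this to the complementary arc shows that the integral is at least $1-\psi(1-y)$. Dividing by $y$ and letting $y\to0$ gives $\psi'(1)\le m\le\psi'(0)$. Hence
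$$\frac{\max m}{\min m}\le\frac{\psi'(0)}{\psi'(1)}=e^{\gamma'/4}.$$
Let $\gamma'\downarrow\gamma$ and apply Lemma 2. ∎

### Proof of Theorem B

**Part 1.** Write the ends as $\{\pm s\ge0\}\times I$, with $I=S^1$ or $I=[0,1]$. Fix a conformal metric on $S$ that equals $ds^2+dt^2$ on the ends.

The form $\kappa$ is independent of $r$. On the ends it is independent of $s$ and is a multiple of $dt$. Hence $|k|\le\Gamma$ for a constant $\Gamma$ independent of $u$ and $\Omega$, and $k(\partial_s)=0$ on the ends.

Let $S_0$ be the compact connected surface obtained by removing the parts $|s|>1$ of the ends. Apply (H) along finite chains of coordinate discs and half-discs. This gives constants $C_0,C_1$, depending only on $\Gamma$ and on $S$ with its ends and metric, such that
$$\max_{S_0}m\le C_0\min_{S_0}m,\qquad\max_{\{s\}\times I}m\le C_1\min_{\{s\}\times I}m\quad(|s|\ge1).$$

Each slice $\{s\}\times I$ cuts off a disc or half-disc of $\bar S$ around a puncture. By Stokes' theorem and Lemma 1,
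$$0=\int_{\{s\}\times I}\eta=\frac d{ds}\int_Im\,dt.$$
So the mean of $m$ over every slice lies between $\min_{S_0}m$ and $\max_{S_0}m$. It follows that $\max m/\min m\le C_0C_1^2$. Lemma 2 now proves part 1 with
$$C=C_0C_1^2\,\frac{\sup q}{\inf q}.$$

**Part 2.** Put $r_0=\max_{\partial\Omega}r(u)$, and choose $r_2$ with $Cr_0<r_2<r_1$. This time take $\chi=1$ on $\Omega\cap\{r(u)\le r_2\}$, with compact support in $\{r(u)<r_1\}$. Define $k$ and $m$ as before. The bound $\max m/\min m\le C_0C_1^2$ is unchanged.

Choose $c$ slightly larger than $r_0\sup q/\min m$, regular as in Lemma 2, and such that $c\max m/\inf q<r_2$. The set
$$U=\{z\in\Omega:\ r(u)\ge r_2\ \text{ or }\ \rho\ge cm\}$$
is compact and disjoint from $\partial\Omega$. Its frontier is the curve $\{\rho=cm\}$ in $\Omega$. This curve lies in $\{r(u)<r_2\}$, where $\theta=*(d\rho-\rho k)$.

The Stokes argument of Lemma 2 uses this formula only along the frontier. Elsewhere it uses only (3) and (4), which hold in $X$. Hence $U$ is empty, and $r(u)\le c\max m/\inf q$ on $\Omega$. Letting $c\downarrow r_0\sup q/\min m$ gives $r(u)\le Cr_0$. ∎

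### Proof of Corollary D

For part 1, apply Theorem B to the compact set $\{r(u)\ge r'\}$ with $r'>r_0$, if it is nonempty. Then let $r'\downarrow r_0$.

For part 2, consider an end with asymptotic Hamiltonian $H_t$. We first show that all loops $y$ with $\|\dot y-X_H(y)\|_{L^2}\le1$ lie in a fixed $M_{r_0}$ (compare [MU, Lemma 3.6]).

Suppose instead that such loops $y_n$ have $r_n:=\max r(y_n)\to\infty$. Where $r>1$,
$$\big|\partial_t\sqrt{r(y_n)}\big|\le C'\big(\sqrt{r(y_n)}+|\dot y_n-X_H|\big).$$
By Gronwall's inequality, $\min r(y_n)\ge r_n/C''$ for large $n$. Divide the $r$-coordinate by $r_n$. The resulting loops lie in a fixed compact subset of $S\Sigma$, and satisfy $\|\dot y-X_H\|_{L^2}^2\le1/r_n$. By Arzelà–Ascoli, a subsequence converges to a 1-periodic orbit in $S\Sigma$. This contradicts admissibility.

If $u$ has finite energy, then every end contains circles arbitrarily far out on which $\|u_s\|_{L^2}\le1$. These circles are mapped into $M_{r_0}$. Choose one in each end, and let $S'$ be the compact part of $S$ that they bound. Theorem B, applied to $S'\cap\{r(u)\ge r_0+1\}$, gives $u(S')\subset M_{C(r_0+1)}$. The surfaces $S'$ exhaust $S$. ∎

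## 5. Proof of Theorem C

In this section, constants depend only on the data and on $r_0$. The value of $C$ may change from line to line.

### Basic inequalities

Put $e=|u_s|^2$, and evaluate the following functions along $u$:
$$a=YH-H-\partial_sQ,\qquad b=\partial_tQ+dQ(X_H).$$
By (5), $\theta=(\rho_s+a)\,dt-(\rho_t-b)\,ds$. So where $r\ge1$, inequality (4) reads
$$\partial_s(\rho_s+a)+\partial_t(\rho_t-b)\ge e.\tag{7}$$

Fix $c>\max(r_0,1)\cdot\sup q$. Then $\{z\in\Omega:\rho\ge c\}$ is a compact subset of the interior of $\Omega$, and $r(u)>1$ on it. By convention, set $\rho=0$ outside $\Omega$.

Choose a smooth nondecreasing function $\phi$ that equals $0$ on $(-\infty,c]$ and $1$ on $[c+1,\infty)$. Put $w=\int_0^\rho\phi(y)\,dy$, so that $w\le\rho\le w+c+1$. From now on, $\phi$ stands for $\phi(\rho)$. The functions $w$, $\phi a$, $\phi b$ and $\phi e$ are smooth and compactly supported on the cylinder.

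By (7),
$$\Delta w+\partial_s(\phi a)-\partial_t(\phi b)\ge\phi e+\phi'\cdot\big(\rho_s(\rho_s+a)+\rho_t(\rho_t-b)\big).$$
The last term is at least $-\phi'\cdot(a^2+b^2)/4$, and $a,b$ are bounded where $c\le\rho\le c+1$. Hence, for some $C_0>0$,
$$\Delta w+\partial_s(\phi a)-\partial_t(\phi b)\ge\phi e-C_0\mathbf 1_{\{\rho<c+1\}}.\tag{8}$$

Define compactly supported functions of $s$ by
$$N=\int_{S^1}w\,dt,\qquad E=\int_{S^1}\phi e\,dt,\qquad B=\int_{S^1}\phi a\,dt,\qquad A=N'+B.$$
Thus $A=\int_{\{s\}\times S^1}\phi\,\theta$ is a truncated action. Let $\rho_-(s)$ and $\rho_+(s)$ be the infimum and supremum of $\rho(s,\cdot)$. Integrating (8) in $t$ gives
$$A'\ge E-C_0\ \text{ always},\qquad A'\ge E\ \text{ if }\rho_-\ge c+1.\tag{9}$$

On $\{\rho\ge c\}$ put $y=\sqrt{P(u)}$, which is comparable to $\sqrt\rho$. Since $u_t=X_H+Ju_s$, condition (C3) gives
$$|\nabla y|\le C(y+\sqrt e).\tag{10}$$
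If $\rho_+>\max(\rho_-,c+1)$, then the circle $\{s\}\times S^1$ contains an arc on which $\rho\ge c+1$ and along which $\rho$ goes from $\max(\rho_-,c+1)$ to $\rho_+$. Apply Gronwall's inequality to (10) on this arc. In all cases we obtain
$$N\le\rho_+\le C(1+\rho_-+E).\tag{11}$$

Finally, $|\rho_s-\partial_sQ|=|dQ(u_s)|\le\sqrt{\rho e}$, and $\partial_sQ=0$ for $|s|\ge1$. By Cauchy–Schwarz,
$$|N'|\le C\sqrt{(N+1)E}+C(N+1)\mathbf 1_{\{|s|<1\}}.\tag{12}$$

### Step 1: $A$ is bounded

Suppose $A'(s)<0$. By (9), $\rho_-(s)<c+1$ and $E(s)<C_0$. Then (11) bounds $\rho_+(s)$, and hence $|B(s)|$. Inequality (12) bounds $|N'(s)|$. So there is a constant $A_0>0$ such that $|A(s)|\le A_0$ whenever $A'(s)<0$.

Consequently, $A$ is nondecreasing on each component of $\{|A|>A_0\}$. Such a component is a bounded interval, and $A$ takes the same value, $A_0$ or $-A_0$, at both of its endpoints. This is impossible. Thus $|A|\le A_0$ everywhere.

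### Step 2: $N$ is bounded

Call an end $\{\pm s\ge1\}$ *linear* if $YH^\pm-H^\pm\equiv0$, and *nonlinear* otherwise. By (C4), there is $L\ge c+1$ such that $|a|\ge A_0+1$ at all points of a nonlinear end where $\rho\ge L$. By (11), there is $N_0\ge1$ such that
$$N\ge N_0\quad\Longrightarrow\quad E\ge2C_0+1\ \text{ or }\ \rho_-\ge L.\tag{13}$$

Let $(s_1,s_2)$ be a component of $\{N>N_0\}$, so that $N(s_1)=N(s_2)=N_0$. By (9) and (13), $A'\ge E/2$ on this interval. Hence $A$ is nondecreasing there, and
$$\int_{s_1}^{s_2}E\,ds\le4A_0.\tag{14}$$
Cut the interval at $s=\pm1$ into at most three pieces.

- **The middle piece.** By (12), $|(\log N)'|\le C(1+\sqrt E)$. The piece has length at most $2$, so (14) bounds the total variation of $\log N$ on it.

- **A piece in a nonlinear end.** By (13), at each point either $E\ge1$ or $\rho_-\ge L$. In the second case $\phi=1$ on the whole circle and $a$ has constant sign there, so $|B|\ge A_0+1$. Then $|N'|=|A-B|\ge1$, and (12) gives $NE\ge1/C$. In the first case $NE\ge1$. In both cases (12) yields
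$$|(\log N)'|\le C\sqrt{E/N}=\frac{CE}{\sqrt{NE}}\le C'E.$$
Again (14) bounds the total variation of $\log N$.

- **A piece in a linear end.** Here $B=0$, so $N'=A$.

Now let $s\in(s_1,s_2)$. If $A(s)\le0$, then $A\le0$ on $[s_1,s]$, so $N$ is nonincreasing on the linear pieces of $[s_1,s]$. The other pieces change $\log N$ by a bounded amount. Hence $\log N(s)\le\log N(s_1)+C$.

If $A(s)\ge0$, then $N$ is nondecreasing on the linear pieces of $[s,s_2]$. In the same way, $\log N(s)\le\log N(s_2)+C$. Thus $N\le C$ on all of $\mathbb R$.

### Step 3: the pointwise bound

Let $V=[s-2,s+2]\times S^1$, with $s$ arbitrary. By (9) and Steps 1 and 2,
$$\int_V\phi e\le2A_0+4C_0,\qquad\int_Vw\le C.$$

Choose a constant $y_0$ such that $y<y_0$ wherever $c\le\rho\le c+1$. Put $v=(y-y_0)^+$ on $\{\rho\ge c\}$, and $v=0$ elsewhere. This function is Lipschitz. By (10), almost everywhere
$$v^2+|\nabla v|^2\le C(1+w+\phi e).$$
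So $v$ is bounded in $W^{1,2}(V)$, and hence in $L^p(V)$ for every finite $p$, uniformly in $s$.

We have $\rho\le C(1+v^2)$. By (C2), $|a|$ and $|b|$ are bounded by a polynomial in $\rho$ on $\{\rho\ge c\}$. Therefore $w$, $\phi a$ and $\phi b$ are bounded in $L^4(V)$. Apply (L) to (8) on discs of a fixed radius centred on $\{s\}\times S^1$. This bounds $w$ pointwise, and hence $\rho$ and $r(u)$. ∎

## 6. Proof of Theorem E

### Part 1: the constant is optimal

Choose a Darboux chart in which $\alpha=dx+\sum y_i\,dz_i$, so that $R=\partial_x$. Choose a function $\chi=\chi_1(x)\chi_2(y,z)$, supported in the chart, with $|\partial_x\chi|\le1$ and with $\chi=x$ near the origin.

Fix $\delta>0$. Choose a smooth function $G:S^1\to[0,\infty)$ that vanishes near $t=0$ and satisfies
$$|G'|\le\gamma/2,\qquad G(1/2)>\gamma/4-\delta.$$
Put $h_t=-G'(t)\chi$. Then $g=-Rh$ takes its values in $[-\gamma/2,\gamma/2]$.

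On the surface $\{y=z=0\}\subset S\Sigma$ use the coordinates $\mu=\log r$ and $x$. For small $|x|$ we have $J\partial_\mu=\partial_x$ and $X_H=G'\partial_\mu-G'x\,\partial_x$. For maps into this surface, equation (1) becomes
$$\mu_s=x_t+G'x,\qquad x_s=G'-\mu_t.\tag{15}$$

For $\sigma>0$, let $f$ be the solution on $[0,1]$ of
$$f''+G'f'+\sigma^2f=0,\qquad f(0)=1,\quad f'(0)=0.$$
As $\sigma\to0$, we have $f=1+O(\sigma^2)$ and $f'=O(\sigma^2)$ uniformly. Direct substitution shows that
$$\mu=G(t)-\delta f(t)\cosh\sigma s,\qquad x=\delta\sigma^{-1}f'(t)\sinh\sigma s$$
solves (15).

Fix $T>0$ with $\delta\cosh T\ge2\max G$, and fix $t_0\in(0,1/2)$ with $G(t_0)=G(1-t_0)=0$. Put
$$\Omega=[-T/\sigma,T/\sigma]\times[t_0,1-t_0].$$
For small $\sigma$ we have $1/2\le f\le2$, and $x=O(\sigma)$ on $\Omega$. So the formulas define a solution of (1) on $\Omega$.

On $\partial\Omega$ we have $\mu\le0$, whereas $\mu(0,1/2)>\gamma/4-3\delta$. Hence
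$$\max_\Omega r>e^{\gamma/4-3\delta}\max_{\partial\Omega}r.$$
Since $\delta$ is arbitrary, part 1 follows. ∎

In particular, the classical maximum principle, with constant $1$, is false for general $h$.

### Part 2: contact type is needed

Given a one-form $\beta$ on $\Sigma$, define a $Y$-invariant vector field $V$ by $\omega(\cdot,V)=dr+r\beta$. Then $\omega(Y,V)=r>0$. Put $JY=V$ and $JV=-Y$. On the symplectic complement of $\operatorname{span}(Y,V)$, choose any invariant compatible complex structure. The resulting $J$ is conical and has $\beta_J=\beta$.

Now let $J$ be any conical structure for which $\beta=\beta_J$ is not closed. For autonomous $H$, the $t$-independent solutions of (1) are the flow lines of $JX_H=-\nabla H$. We construct $H=rh$ with flow lines along which $r$ rises and then falls by arbitrarily large factors.

Choose pairwise disjoint open balls $D_n\subset\Sigma$ on which $d\beta\ne0$. Each $D_n$ contains a loop on which $\beta$ has nonzero integral. Traverse this loop many times in one direction, and then more times in the other. This gives a smooth path $w:[0,2]\to D_n$ with
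$$\int_0^1w^*\beta<-n,\qquad\int_0^2w^*\beta>1.$$
Since $\dim\Sigma\ge3$, a $C^1$-small perturbation makes $w$ an embedding.

Lift $w$ to the path $c=(w,e^\mu)$ in $S\Sigma$, where
$$\mu(\tau)=\frac\tau2-\int_0^\tau w^*\beta.$$
Then $\mu(0)=0$, $\mu(1)>n$ and $\mu(2)<0$. Moreover, $\langle Y,\dot c\rangle=|Y|^2/2>0$.

Let $\zeta>0$ solve the linear equation $\dot\zeta=\zeta\,|\dot c|^2/\langle Y,\dot c\rangle$. Define covectors along $c$ by
$$\xi=\frac{\zeta}{\langle Y,\dot c\rangle}\,\langle\dot c,\cdot\rangle.$$
Then $\xi(Y)=\zeta$ and $\xi(\dot c)=\dot\zeta$.

The covector $e^{-\mu}(\xi-\zeta\,d\log r)$ annihilates $Y$, so it is a covector on $\Sigma$ at $w(\tau)$. Its value on $\dot w$ is $\frac d{d\tau}(e^{-\mu}\zeta)$. Since $w$ is embedded, there is therefore a function $h_n\in C_c^\infty(D_n)$ that satisfies, along $w$,
$$h_n=e^{-\mu}\zeta,\qquad dh_n=e^{-\mu}(\xi-\zeta\,d\log r).$$
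Along $c$ we then have $rh_n=\zeta$ and $d(rh_n)=\xi$. Thus $\nabla(rh_n)$ is a positive multiple of $\dot c$.

Choose $\varepsilon_n>0$ with
$$\varepsilon_n\|h_n\|_{C^n}\le2^{-n},\qquad\varepsilon_n\big(\zeta(2)-\zeta(0)\big)\le1/n.$$
Then $h=\sum\varepsilon_nh_n$ is smooth and equals $\varepsilon_nh_n$ on $D_n$. The $n$-th path, reversed and reparametrised, is a flow line of $-\nabla(rh)$ on a finite interval $[0,L_n]$.

Regard this flow line as a $t$-independent solution $u_n$ of (1). It has $r\le1$ on the boundary and $\max r>e^n$. Its energy is $\varepsilon_n(\zeta(2)-\zeta(0))\le1/n$. ∎
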